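# The worst-case size of Student's t-test for samples from a symmetric population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Student's $t$-test is often said to be conservative when the population is symmetric. We study its largest rejection probability over all symmetric populations, for independent and identically distributed observations and without moment assumptions. At every nominal level $\alpha<1/2$, this size stays above $\alpha$ as the sample size grows, and a single population produces over-rejection along subsequences at all levels. At small levels the excess is nevertheless extremely small. As $\alpha\to0$, the limiting size is
$$\alpha+\{6/\pi+o(1)\}\{4\pi\log(1/\alpha)\}^{\pi^2-1}\alpha^{1+2\pi^2},$$
and sparse three-point populations attain this value. We also treat finite samples. For large $t$, the normal tail at $t$ bounds the tail of the self-normalized sum when the sample size $n$ is below a constant multiple of $t^6$. Above a larger multiple of $t^6$, the worst relative excess has the exact order $tn^{-1/2}+t^{-2}e^{-\pi^2t^2}$.

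## 1 Introduction

The one-sample $t$-test is routinely applied to populations that are not normal. For a fixed centered population, its statistic is asymptotically standard normal exactly when the population is in the domain of attraction of the normal law (Giné, Götze and Mason, 1997). The convergence is not uniform, and over all centered populations the size of the test is one (Bahadur and Savage, 1956; see also Novak, 2020). The classical restriction that prevents this breakdown is symmetry. Efron (1969) observed that, under symmetry, the self-normalized sum is a mixture of normalized sums of random signs. He argued that the test tends to be conservative, and conjectured that the tails admit a bound that behaves like the normal tail. This raises the problem of determining the size of the test when the population is symmetric but otherwise arbitrary.

Upper bounds have been obtained by conditioning on the absolute values of the observations (Edelman, 1990; Pinelis, 1994). The ratio of the tail at $t$ to the normal tail is at most $3.18$ (Bentkus and Dzindzalieta, 2015) and at most $1+14.11/t$ (Pinelis, 2012), which confirms Efron's conjecture to first order. For normal scale mixtures, the test is conservative at the usual levels (Bakirov and Székely, 2006). In the other direction, Romano (2004) showed that the limiting size can exceed the nominal level even for symmetric populations on a fixed compact set; see also Lehmann and Romano (2005, Section 11.4). Moderate deviation theorems for the statistic (Chistyakov and Götze, 2003; Jing, Shao and Wang, 2003) have errors that depend on moments of the population, so they do not apply uniformly. These results leave open whether the test regains its asymptotic level once the level is small enough and, if it does not, how large the excess is.

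We answer both questions. The limiting size exceeds the nominal level at every level below $1/2$, and one population with finite moments of all orders below two exhibits the failure at all these levels (Theorem 3.2). For large critical values $t$, the limiting relative excess is asymptotic to $3e^{-\pi^2t^2}/(\pi^2t^2)$. We prove this through a bound that holds for every symmetric population and every sample size, together with matching lower bounds (Theorem 4.1). In terms of the level $\alpha$, the excess is $\alpha^{1+2\pi^2}$ times an explicit logarithmic factor (Corollary 4.2), whereas the bound of Pinelis (2012) allows an excess of order $\alpha\{\log(1/\alpha)\}^{-1/2}$. The improvement comes from conditioning only on the largest absolute value. The remaining randomness of the denominator then smooths the lattice oscillations of the numerator.

## 2 Setup

### 2.1 The statistic and its size

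Let $X_1,\dots,X_n$ be independent with a common law $F$ that is symmetric about zero. Define
$$S=\sum_{i=1}^nX_i,\qquad V=\Big(\sum_{i=1}^nX_i^2\Big)^{1/2},\qquad W_n=S/V,$$
with $W_n=0$ if $V=0$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\overline\Phi=1-\Phi$. For $t>0$, define the worst-case tail and its relative excess by
$$a_n(t)=\sup_F\mathbb P_F(W_n>t),\qquad \rho_n(t)=\frac{a_n(t)}{\overline\Phi(t)}-1,$$
where the supremum is over all symmetric laws. The set $\{S>tV\}$ is an open cone in $\mathbb R^n$. By weak approximation and rescaling, the supremum is therefore unchanged if $F$ is required to have a smooth density supported in $[-1,1]$.

For $n\ge2$, Student's statistic is $W_n\{(n-1)/(n-W_n^2)\}^{1/2}$, interpreted as $\pm\infty$ when $W_n=\pm n^{1/2}$. Let $\alpha\in(0,1/2)$, and let $c_n$ be the upper $\alpha$ quantile of Student's law with $n-1$ degrees of freedom. The one-sided $t$-test rejects when
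$$W_n>t_n=c_n\Big(\frac{n}{n-1+c_n^2}\Big)^{1/2},$$
and $t_n\to\Phi^{-1}(1-\alpha)$. Its size over symmetric populations is $A_n(\alpha)=a_n(t_n)$. By symmetry, the two-sided test of nominal level $2\alpha$ has size $2A_n(\alpha)$.

Throughout, $c$, $C$ and $t_0$ are positive absolute constants whose values may change between occurrences. The constants implied by $O(\cdot)$ are also absolute.

### 2.2 Three-point populations

For $q\in(0,1)$, let $F_q$ put mass $q/2$ at each of $\pm1$ and mass $1-q$ at zero. Let $B_m$ be the sum of $m$ independent uniform signs. Under $F_q$, the pair $(S,V^2)$ has the law of $(B_N,N)$, where $N$ is binomial with parameters $n$ and $q$ and is independent of the signs. If $q=\lambda/n$, then $N$ converges in law to a Poisson variable $N_\lambda$ with mean $\lambda$. Define
$$p_\lambda(t)=\mathbb P\big(B_{N_\lambda}>tN_\lambda^{1/2}\big).$$
The use of such sparse populations against the $t$-test follows Romano (2004).

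### 2.3 Conditioning on the largest observation

**Condition 1** (Largest absolute value fixed). The variables $X_1,\dots,X_n$ are independent and symmetric, and $X_2,\dots,X_n$ are identically distributed. For a constant $b>0$, $|X_1|=b$ and $|X_i|\le b$ for all $i$. Also, $\sum_i\mathbb EX_i^2=1$.

Under Condition 1, let $\delta=\sum_i\mathbb EX_i^4$. Then $b^4\le\delta$, and $\delta\ge1/n$ by the Cauchy–Schwarz inequality.

**Lemma 2.1.** *For every symmetric $F$, the law of $W_n$ is a mixture of the point mass at zero and of laws of $W_n$ under Condition 1.*

The proof is in Section S3.1. The lemma removes the need for moment assumptions. It also ensures that the single quantity $\delta$ controls both the kurtosis and the largest observation.

## 3 Over-rejection at every level

For $x\in\mathbb R$ and $r>0$, define
$$H(x,r)=-\sum_{k=1}^\infty\frac{\sin(2\pi kx)}{\pi k}\,e^{-\pi^2k^2r^2/2}.$$
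If $x\in\mathbb Z+3/4$, the nonzero terms alternate in sign and decrease in absolute value, so
$$H(x,r)\ge\frac1\pi e^{-\pi^2r^2/2}\Big(1-\frac13e^{-4\pi^2r^2}\Big)>0.\tag{3.1}$$

**Proposition 3.1.** *Let $t>0$. Let $N$ be binomial or Poisson, independent of the signs, with mean $\lambda\ge2(1+t)^6$ and variance $v^2\lambda$, where $(1+t)^{-1}\le v\le1$. Then*
$$\mathbb P(B_N>tN^{1/2})=\overline\Phi(t)+\varphi(t)\left\{\frac{H(t\lambda^{1/2},tv)}{\lambda^{1/2}}-\frac{t^3}{12\lambda}+O\Big(\frac{(1+t)(\log\lambda)^{1/2}}{\lambda}\Big)\right\}.\tag{3.2}$$

The proof is in Section S2.1. For a fixed number of signs, the normal approximation has a sawtooth error term (Esseen, 1945). The first term in braces is this sawtooth averaged over the fluctuations of the denominator $N^{1/2}$. Averaging damps it but does not remove it, and it decays more slowly in $\lambda$ than the negative kurtosis term that follows.

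**Theorem 3.2.** *For every $t>0$, $\sup_\lambda p_\lambda(t)>\overline\Phi(t)$. For every $\alpha\in(0,1/2)$, with $t=\Phi^{-1}(1-\alpha)$,*
$$\liminf_{n\to\infty}A_n(\alpha)\ge\sup_{\lambda>0}p_\lambda(t)>\alpha.\tag{3.3}$$
*Moreover, there is one symmetric law $F^*$, with finite absolute moments of every order in $(0,2)$, such that for every $\alpha\in(0,1/2)$,*
$$\limsup_{n\to\infty}\mathbb P_{F^*}(W_n>t_n)\ge\sup_{\lambda>0}p_\lambda(t)>\alpha.$$

The proof is in Section S2.2. Over symmetric populations, the test is thus neither uniformly nor pointwise asymptotically valid at any level below $1/2$. The law $F^*$ places its atoms at widely separated scales, as in the universal laws of Doeblin (1940). Along suitable subsequences, a Poisson number of observations with a common absolute value dominates both $S$ and $V$.

## 4 The size at small levels

Define
$$\omega(t)=e^{-\pi^2t^2/2},\qquad \kappa(t)=\frac{3\omega(t)^2}{\pi^2t^2}=\frac{3e^{-\pi^2t^2}}{\pi^2t^2}.$$

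**Theorem 4.1.** *There are absolute constants $c,C,t_0>0$ such that the following hold for all $t\ge t_0$.*

*(a) For every $n\ge1$,*
$$\rho_n(t)\le(1+Ct^{-1/2})\kappa(t)+Ctn^{-1/2}.$$

*(b) If $n\le ct^6$, then $\rho_n(t)\le0$.*

*(c) If $n\ge Ct^6$, then $\rho_n(t)\ge c\{\kappa(t)+tn^{-1/2}\}$.*

*(d) If $n\ge t^6e^{\pi^2t^2}$, then $\rho_n(t)\ge(1-C/t)\kappa(t)$. Also,*
$$\sup_{\lambda>0}p_\lambda(t)\ge\overline\Phi(t)\{1+(1-C/t)\kappa(t)\}.$$

Parts (a) and (b) are proved in Section S3, and parts (c) and (d) in Section S4. Parts (a) and (c) give the exact order of the excess for all $n\ge Ct^6$. Parts (a) and (d) give its leading constant as $n\to\infty$. All lower bounds use the laws $F_q$. Those attaining the constant have about $(\pi/6)^2t^6e^{\pi^2t^2}$ nonzero observations on average, however large $n$ is.

**Corollary 4.2.** *As $\alpha\to0$, both $\liminf_nA_n(\alpha)$ and $\limsup_nA_n(\alpha)$ equal*
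$$\alpha+\Big\{\frac6\pi+o(1)\Big\}\Big(4\pi\log\frac1\alpha\Big)^{\pi^2-1}\alpha^{1+2\pi^2}.$$
*The same holds for $\limsup_n\mathbb P_{F^*}(W_n>t_n)$.*

The proof is in Section S4. The main step toward Theorem 4.1(a) is the following bound. It shows that no symmetric population has an asymptotically larger lattice term, relative to its kurtosis, than a sparse three-point population.

**Proposition 4.3.** *Suppose Condition 1 holds and $t\ge t_0$. If $\delta\ge t^{-5}$, then $\mathbb P(W_n>t)\le\overline\Phi(t)$. If $\delta<t^{-5}$, then*
$$\frac{\mathbb P(W_n>t)}{\overline\Phi(t)}-1\le(1+Ct^{-2})\frac{t\,\omega(t)\delta^{1/2}}{\pi}-(1-Ct^{-1/2})\frac{t^4\delta}{12}+\frac{Ct}{n^{1/2}}.\tag{4.1}$$

The proof occupies Sections S3.2–S3.5. The first two terms of (4.1) correspond to those of (3.2), with $\delta$ in place of $1/\lambda$. The exponent in $\omega(t)$ has a simple interpretation. Observations of absolute value $y$ produce an oscillation at frequency $2\pi/y$. When they carry the variance and their number is Poisson, the threshold $tV$ has standard deviation about $ty/2$. A normal perturbation of this size damps the oscillation by $e^{-\pi^2t^2/2}$, whatever the value of $y$.

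## 5 Discussion

For identically distributed observations, symmetry does not guarantee the asymptotic level of the $t$-test at any level below $1/2$. At small levels it guarantees the level up to an excess of $\alpha^{1+2\pi^2+o(1)}$, and we have found the leading term of that excess. The common distribution of the observations is essential. Without it, the absolute values may be deterministic, and the denominator provides no smoothing.

Theorem 3.2 applies at conventional levels. Theorem 4.1 concerns large critical values, and we have not computed its constants, so Corollary 4.2 should not be used as a numerical approximation at $\alpha=0.05$. The exact limiting size at a fixed conventional level remains open, as does the corresponding problem for Hotelling's statistic.

# Supplementary Material

## S1 Conventions and external results

We write $\mathrm i$ for the imaginary unit and $\omega=\omega(t)$. In Sections S3 and S4, $t\ge t_0$, and $t_0$ is enlarged finitely many times. We use the Mills ratio bounds
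$$t\le\varphi(t)/\overline\Phi(t)\le t(1+t^{-2}).\tag{S1}$$
Besides the elementary inequalities of Chernoff, Hoeffding and Paley–Zygmund, we need two classical results (Petrov, 1995, Chapters 1 and 5).

*Berry–Esseen inequality.* Let $Z_i$ be independent and centered, with $\sum_i\mathbb EZ_i^2=\sigma^2>0$. Then
$$\sup_x\Big|\mathbb P\Big(\sum_iZ_i\le\sigma x\Big)-\Phi(x)\Big|\le C\sigma^{-3}\sum_i\mathbb E|Z_i|^3.$$
For a binomial variable the bound is at most $C/\sigma$. By passing to the limit, the same holds for a Poisson variable.

*Esseen's concentration inequality.* If $Y$ has characteristic function $\chi$ and $M>0$, then
$$\sup_x\mathbb P(x\le Y\le x+1/M)\le\frac CM\int_{-M}^M|\chi(\xi)|\,d\xi.$$

## S2 Proofs for Section 3

### S2.1 Proof of Proposition 3.1

Let $\tau=1+t$ and $\mathsf s(x)=x-\lfloor x\rfloor-1/2$. We first show that, for integers $m\ge\tau^6$,
$$\mathbb P(B_m>t\sqrt m)=\overline\Phi(t)+\varphi(t)\left\{\frac2{\sqrt m}\,\mathsf s\Big(\frac{m+t\sqrt m}2\Big)-\frac{t^3}{12m}+O\Big(\frac\tau m\Big)\right\}.\tag{S2}$$
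If $m$ is bounded, then so is $t$, and the claim holds by enlarging the constant. Suppose therefore that $m$ is large.

Let $j\equiv m\pmod 2$ and $x=j/\sqrt m$, with $|x|\le m^{1/4}$. Stirling's formula gives
$$\mathbb P(B_m=j)=\frac{2\varphi(x)}{\sqrt m}\left\{1-\frac{x^4}{12m}+O\Big(\frac{1+x^2}m+\frac{x^8}{m^2}\Big)\right\}.$$
For $|y-x|\le m^{-1/2}$, we have $\varphi(y)\asymp\varphi(x)$, and the second derivative of $\varphi(y)\{1-y^4/(12m)\}$ is $O\{(1+y^2)\varphi(y)\}$. By the midpoint rule,
$$\mathbb P(B_m=j)=\int_{x-m^{-1/2}}^{x+m^{-1/2}}\varphi(y)\left\{1-\frac{y^4}{12m}+O\Big(\frac{1+y^2}m+\frac{y^8}{m^2}\Big)\right\}dy.$$

Sum this over $t<x\le m^{1/4}$. The omitted binomial tail and the corresponding tail of the integral are $O(e^{-\sqrt m/4})$. This is $O\{\varphi(t)/m\}$, because $t^2\le m^{1/3}$. The resulting integral runs over $[u,\infty)$, where
$$u=t-\frac2{\sqrt m}\,\mathsf s\Big(\frac{m+t\sqrt m}2\Big).$$
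Since $|u-t|\le m^{-1/2}\le\tau^{-3}$,
$$\overline\Phi(u)=\overline\Phi(t)+\varphi(t)\{t-u+O(\tau/m)\},\qquad \int_u^\infty y^4\varphi(y)\,dy=\varphi(t)\{t^3+O(\tau)\}.$$
The remainder integrates to $O\{\varphi(t)(\tau/m+\tau^7/m^2)\}=O\{\varphi(t)\tau/m\}$. This proves (S2).

We now average over $N$. Chernoff's inequality gives $\mathbb P(N<\lambda/2)\le e^{-\lambda/8}\le C\varphi(t)/\lambda$. On the event $N\ge\lambda/2$, (S2) applies. Because $\mathbb E|N-\lambda|\le\lambda^{1/2}$, replacing the factors $N^{-1/2}$ and $t^3/N$ by $\lambda^{-1/2}$ and $t^3/\lambda$ on this event changes the expectation of the braces by $O(1/\lambda)$. It remains to prove that, with $L=(\log\lambda)^{1/2}$,
$$2\,\mathbb E\,\mathsf s\Big(\frac{N+t\sqrt N}2\Big)=H(t\sqrt\lambda,tv)+O(\tau L\lambda^{-1/2}).\tag{S3}$$

Let $R=2(\sqrt N-\sqrt\lambda)/v$. For $|r|\le L$,
$$\{R\le r\}=\Big\{\frac{N-\lambda}{v\sqrt\lambda}\le r+\frac{vr^2}{4\sqrt\lambda}\Big\}.$$
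The shift on the right changes $\Phi(r)$ by at most $r^2\varphi(3r/4)/(4\sqrt\lambda)\le C/\sqrt\lambda$. The Berry–Esseen inequality thus gives $\mathbb P(R\le r)=\Phi(r)+O\{1/(v\sqrt\lambda)\}$. It also gives $\max_k\mathbb P(N=k)\le C/(v\sqrt\lambda)$.

The probabilities $\mathbb P(N=k)$ form a unimodal sequence, so their alternating partial sums are at most twice their maximum in absolute value. Hence, for $\ell\in\{0,1\}$ and $|r|\le L$,
$$\mathbb P(R\le r,\ N\equiv\ell \bmod 2)=\tfrac12\Phi(r)+O\{1/(v\sqrt\lambda)\}.$$
Also, $\mathbb P(|R|>L)=O\{1/(v\sqrt\lambda)\}$, because $\overline\Phi(L)\le\lambda^{-1/2}$.

On the parity class $\ell$, the sawtooth in (S3) equals $\mathsf s\{(\ell+t\sqrt\lambda+tvR/2)/2\}$. As a function of $R$, it is bounded and has total variation $O(1+tvL)$ on $[-L,L]$. Integrate by parts on each parity class and use the identity $\mathsf s(x/2)+\mathsf s\{(x+1)/2\}=\mathsf s(x)$. For a standard normal variable $G$, the left-hand side of (S3) becomes
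$$\mathbb E\,\mathsf s(t\sqrt\lambda+tvG/2)+O\{(v^{-1}+tL)\lambda^{-1/2}\}.$$
The series $-\sum_{k\ge1}\sin(2\pi kx)/(\pi k)$ converges boundedly to $\mathsf s(x)$ outside the integers. The expectation is therefore $H(t\sqrt\lambda,tv)$. Since $v^{-1}\le\tau$, (S3) follows. ∎

### S2.2 Proof of Theorem 3.2

Fix $t>0$, take $N$ Poisson, and let $\lambda\to\infty$ with $t\sqrt\lambda\in\mathbb Z+3/4$. By (3.1), the first term in the braces of (3.2) is a fixed positive multiple of $\lambda^{-1/2}$. The other terms are of smaller order. Thus $p_\lambda(t)>\overline\Phi(t)$ for all large such $\lambda$.

For fixed $\lambda$ and under $F_{\lambda/n}$, the variable $S-t_nV$ converges in law to $B_{N_\lambda}-tN_\lambda^{1/2}$. The portmanteau theorem for the open set $(0,\infty)$ gives (3.3).

For $k\ge1$, let $x_k=2^{k^2}$ and $q_k=k!\,x_k^{-2}$, so that $\sum_kq_k<1$. Let $F^*$ put mass $q_k/2$ at each of $\pm x_k$ and the remaining mass at zero. Its absolute moment of order $p\in(0,2)$ is $\sum_kk!\,2^{-(2-p)k^2}<\infty$.

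Fix $\lambda>0$ and let $n_k=\lfloor\lambda/q_k\rfloor$. Then
$$n_kq_k\to\lambda,\qquad n_k\sum_{j>k}q_j\to0,\qquad \frac{n_k}{x_k^2}\sum_{j<k}q_jx_j^2\le\frac{\lambda}{k!}\sum_{j<k}j!\to0.$$
In a sample of size $n_k$, with probability tending to one, no absolute value exceeds $x_k$. The observations with absolute value below $x_k$ contribute $o_p(1)$ to $S/x_k$ and to $V^2/x_k^2$. Hence $(S-t_{n_k}V)/x_k$ converges in law to $B_{N_\lambda}-tN_\lambda^{1/2}$. The portmanteau theorem gives $\limsup_n\mathbb P_{F^*}(W_n>t_n)\ge p_\lambda(t)$, and $\lambda$ was arbitrary. ∎

## S3 The upper bound

Throughout this section, let $h(x)=e^{-tx}\mathbf 1\{x>0\}$. This function has integral $1/t$ and total variation $2$.

### S3.1 Proof of Lemma 2.1

Let $U_1,\dots,U_n$ be independent uniform variables, independent of the sample, and order the pairs $(|X_i|,U_i)$ lexicographically. Condition on the index of the largest pair and on its value $(b,u)$, and relabel that index as $1$.

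Then $X_1$ is uniform on $\{-b,b\}$. The other observations are independent of $X_1$ and of each other. Their common law is $F$ conditioned on $(|X|,U)<(b,u)$, which is symmetric and supported in $[-b,b]$. If $b=0$, then $W_n=0$. Otherwise, rescaling gives Condition 1 and does not change $W_n$. ∎

### S3.2 Large fourth moments

The following estimate uses exponential tilting and the Berry–Esseen inequality, as in Pinelis (2012).

**Lemma S1.** *Let $\varepsilon_i$ be independent uniform signs, let $\sum_iw_i^2=1$, and let $d=\sum_iw_i^4$. For $t\ge t_0$,*
$$\mathbb P\Big(\sum_iw_i\varepsilon_i>t\Big)\le\overline\Phi(t)\{1+Ct^{-2}-c\min(1,t^4d)\}.$$

*Proof.* Let $Z=\sum_iw_i\varepsilon_i$ and $x=t^2\sqrt d$, so that $t^2w_i^2\le x$. The inequality $u^2/2-\log\cosh u\ge cu^4/(1+u^2)$ gives
$$R:=t^2/2-\sum_i\log\cosh(tw_i)\ge\frac{cx^2}{1+x}.$$
Let $\widetilde{\mathbb E}$ denote expectation under the law with density proportional to $e^{tZ}$. Then
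$$\mathbb P(Z>t)=e^{-t^2/2-R}\,\widetilde{\mathbb E}h(Z-t).$$
If $x>t/2$, then $h\le1$ and (S1) give $\mathbb P(Z>t)\le Cte^{-ct}\overline\Phi(t)\le\overline\Phi(t)/2$, which suffices.

Suppose $x\le t/2$. Under the tilted law, the summands are independent with total variance
$$\sigma^2=\sum_i\frac{w_i^2}{\cosh^2(tw_i)}\ge1-\frac{x^2}{t^2}\ge\frac34.$$
Their third absolute central moments sum to at most $8\sum_i|w_i|^3\le8\sqrt d$. The Berry–Esseen inequality and integration by parts give
$$\widetilde{\mathbb E}h(Z-t)\le\frac1{\sqrt{2\pi}\,\sigma t}+\frac{Cx}{t^2}.$$
By (S1),
$$\frac{\mathbb P(Z>t)}{\overline\Phi(t)}\le\exp\Big(\frac1{t^2}+\frac{Cx}t-\frac{cx^2}{1+x}\Big).$$
For $x\le1$, use $Cx/t\le cx^2/4+C^2/(ct^2)$. For $x>1$, use $Cx/t\le cx/4$. After renaming the constants, the exponent is at most $Ct^{-2}-c\min(1,x^2)$, and the lemma follows. ∎

Given the absolute values, $W_n$ is either zero or a sum as in Lemma S1, with $d=\sum_iX_i^4/V^4\ge1/n$. This proves Theorem 4.1(b).

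Now suppose Condition 1 holds with $\delta\ge t^{-5}$. The variable $D=\sum_iX_i^4$ has mean $\delta$ and variance at most $b^4\delta\le\delta^2$. The Paley–Zygmund inequality gives $\mathbb P(D\ge\delta/2)\ge1/8$, and Markov's inequality gives $\mathbb P(V^2>16)\le1/16$. Thus $d\ge\delta/512$ with probability at least $1/16$. By Lemma S1,
$$\mathbb P(W_n>t)\le\overline\Phi(t)(1+Ct^{-2}-c/t)\le\overline\Phi(t).$$
This proves the first assertion of Proposition 4.3.

### S3.3 Linearization and low frequencies

From now on, suppose Condition 1 holds with $\delta<t^{-5}$. Then
$$n>t^5,\qquad tb\le t^{-1/4},\qquad t^2\sqrt\delta\le t^{-1/2}.\tag{S4}$$
We linearize the denominator and tilt, as in Shao (1999) and Jing, Shao and Wang (2003). Define
$$J(x)=x-\frac{tx^2}2,\qquad Y=\sum_iJ(X_i)-\frac t2,\qquad \Delta=V^2-1.$$
Then
$$S-tV=Y+t(V-1)^2/2\le Y+t\Delta^2/2.\tag{S5}$$
Let $\Lambda(\xi)=\mathbb Ee^{(t+\mathrm i\xi)Y}$ and $\xi_0=\delta^{-1/5}$, so that $\xi_0>t$.

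**Lemma S2.** *For $|\xi|\le\xi_0$,*
$$\Lambda(\xi)=e^{-(t^2+\xi^2)/2}\Big[1-\frac{t^4\delta}{12}+O\{t^{7/2}\delta(1+\xi^8)\}\Big].$$

*Proof.* Let $z=t+\mathrm i\xi$ and $\zeta=z(z-t)/2=\mathrm i\xi z/2$. We have $|z|b\le2\delta^{1/20}\le2t^{-1/4}$. For $|x|\le b$, the average of $e^{zJ(x)}$ and $e^{zJ(-x)}$ is
$$\cosh(zx)e^{-ztx^2/2}=\exp\Big\{\zeta x^2-\frac{z^4x^4}{12}+O(|zx|^6)\Big\}=1+\zeta x^2-\frac{z^4x^4}{12}+O(|\zeta|^2x^4+|zx|^6).$$
Take expectations and then logarithms. By Jensen's inequality, the quadratic error from the logarithm is also $O(|\zeta|^2\mathbb EX_i^4+|z|^6\mathbb EX_i^6)$. Since $\sum_i\mathbb EX_i^6\le b^2\delta\le\delta^{3/2}$, summing over $i$ gives
$$\Lambda(\xi)=\exp\Big\{\zeta-\frac{tz}2-\frac{z^4\delta}{12}+O(\xi^2|z|^2\delta+|z|^6\delta^{3/2})\Big\}.$$
Here $\zeta-tz/2=-(t^2+\xi^2)/2$. By (S4), the rest of the exponent equals $-t^4\delta/12+O\{t^{7/2}\delta(1+\xi^6)\}$. It is also $O(|z|^4\delta)$, which is bounded, and its square is $O\{t^3\delta(1+\xi^8)\}$. Expanding the exponential proves the lemma. ∎

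### S3.4 High frequencies

Let $\mu_0=1/(10\sqrt\delta)$. For $\mu\in\{0,\pm\mu_0\}$, let $\mathbb P_\mu$ be the law with density proportional to $e^{tY+\mu\Delta}$ with respect to $\mathbb P$. Let $\chi_\mu$ be the characteristic function of $Y$ under $\mathbb P_\mu$. Define
$$M=\min\{c_0\sqrt n,\ 1/(t^2\delta)\},$$
where the absolute constant $c_0\le5^{-1/2}$ is fixed in the next proof. By (S4) and $n\ge1/\delta$,
$$M\ge c_0\delta^{-1/2}\ge\xi_0,\qquad t^2\delta\le1/M\le t^2\delta+Cn^{-1/2}.\tag{S6}$$

**Lemma S3.** *For $\mu\in\{0,\pm\mu_0\}$ and $a\ge0$,*
$$\int_{a\le|\xi|\le M}|\chi_\mu(\xi)|\,d\xi\le C\big(e^{-a^2/20}+e^{-2t^2}\big).\tag{S7}$$
*Also,*
$$\int_{\xi_0\le|\xi|\le M}\frac{|\chi_0(\xi)|}{|\xi|}\,d\xi\le(1+Ct^{-2})\Big(\frac{2\delta}\pi\Big)^{1/2}\omega+\frac CM.\tag{S8}$$

*Proof.* Let $|\xi|\le M$.

*Step 1: an exponential bound.* Under $\mathbb P_\mu$, the observations are independent. Each of $X_2,\dots,X_n$ has a density $g(x)$, proportional to $e^{tJ(x)+\mu x^2}$, with respect to its original law. Let $\eta=2tb+|\mu|\sqrt\delta$. Then $|tJ(x)+\mu x^2|\le\eta$ for $|x|\le b$, so for $t\ge t_0$,
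$$4/5\le e^{-2\eta}\le g(x)\le e^{2\eta}\le5/4.$$

Write $\mathbb E\{g(X_2)e^{\mathrm i\xi J(X_2)}\}=1-r+\mathrm is$, with $r$ and $s$ real. Since $|J(x)|\le2|x|$ and $\mathbb EX_2^2\le2/n$, we have $0\le r\le5\xi^2/n\le1$. Next, $|g(x)-g(-x)|\le Ct|x|$ and $J(x)+J(-x)=-tx^2$. Therefore
$$|g(x)\sin\{\xi J(x)\}+g(-x)\sin\{\xi J(-x)\}|\le Ct|\xi|x^2,$$
and symmetry gives $|s|\le Ct|\xi|/n$.

We have $|1-r+\mathrm is|^2\le e^{-2r}(1+e^2s^2)$. Bounding the factor of $X_1$ by one, we obtain
$$|\chi_\mu(\xi)|\le\exp\{-(n-1)r+C_1t^2\xi^2/n\},$$
where $C_1$ is absolute and does not depend on $c_0$. Fix $c_0=\min(5^{-1/2},C_1^{-1/2})$.

*Step 2: reduction to one absolute value.* We apply Jensen's inequality to the exponent, a device used by Esseen (1966) and Haagerup (1981). Define a measure $\nu$ on $(0,b]$ and nonnegative functions $\psi_y$ by
$$\nu(dy)=(n-1)y^2\,\mathbb P(|X_2|\in dy),\qquad \psi_y(\xi)=\frac{1-\cos(\xi y)\cos(t\xi y^2/2)}{y^2}.$$
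By symmetry and the lower bound on $g$, we have $(n-1)r\ge e^{-2\eta}\int\psi_y(\xi)\,\nu(dy)$.

The measure $\nu$ has mass $1-b^2$, and $\int y^2\nu(dy)\le\delta$. For $K\ge100$, its restriction to $(0,\sqrt{K\delta}\,]$ therefore has mass at least $\ell_K=1-\sqrt\delta-1/K$. Let $\nu_K$ be this restriction, normalized to be a probability measure. Then
$$|\chi_\mu(\xi)|\le e^{C_1t^2\xi^2/n}\int\exp\{-e^{-2\eta}\ell_K\psi_y(\xi)\}\,\nu_K(dy),\qquad \int y\,\nu_K(dy)\le\Big(\frac\delta{\ell_K}\Big)^{1/2}.\tag{S9}$$

*Step 3: a lower bound for $\psi_y$.* For fixed $y$, write
$$\xi=2\pi k/y+u,\qquad k\in\mathbb Z,\quad-\pi/y\le u<\pi/y.$$
Let $\theta=t\xi y^2/2=ty(\pi k+uy/2)$ and $\gamma_y(u)=\{1-\cos(uy)\}/y^2$. Then $\gamma_y(u)\ge2u^2/\pi^2\ge u^2/5$. If $|\theta|\le1$, then
$$1-\cos(uy)\cos\theta=\{1-\cos(uy)\}\cos\theta+1-\cos\theta\ge(1-\theta^2)\{1-\cos(uy)+\theta^2/2\}.$$
Also, $(\pi k+uy/2)^2\ge(1-y)\pi^2k^2-yu^2/4$. Consequently, if $|\theta|\le1$ and $t^2y\le1$,
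$$\psi_y(\xi)\ge(1-\theta^2)(1-t^2y)\Big\{\gamma_y(u)+\frac{\pi^2t^2k^2}2\Big\}.\tag{S10}$$

*Step 4: proof of (S7).* Take $K=100$. On the support of $\nu_{100}$, we have $|\theta|\le50t\delta M\le50/t$ and $t^2y\le10t^{-1/2}$. Hence $e^{-2\eta}\ell_K(1-\theta^2)(1-t^2y)\ge3/4$ for $t\ge t_0$.

If $k=0$, then $\xi=u$ and $C_1t^2\xi^2/n\le u^2/10$ by (S4). If $k\ne0$, then $C_1t^2\xi^2/n\le t^2\le t^2k^2$ by the choice of $c_0$. Thus (S9) and (S10) give
$$|\chi_\mu(\xi)|\le\int\exp(-u^2/20-2t^2k^2)\,\nu_{100}(dy),\tag{S11}$$
where $k$ and $u$ depend on $\xi$ and $y$. For each $y$, integrate over $u$ and sum over $k$. This proves (S7).

*Step 5: proof of (S8).* If $k\ne0$ in (S11), then $|\xi|\ge\pi/y\ge\pi/(10\sqrt\delta)$. The integral in (S8) is therefore at most $C(e^{-\xi_0^2/20}+\sqrt\delta\,e^{-2t^2})$. When $\delta\ge e^{-t^2}$, this is at most $C\delta\le C/M$, as required.

Suppose $\delta<e^{-t^2}$, and let $M_1=M/t^{10}$. By (S6), $M_1\ge\xi_0>t$. By (S7), the range $M_1\le|\xi|\le M$ contributes at most
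$$Ct^{10}M^{-1}\big(e^{-t^2/20}+e^{-2t^2}\big)\le C/M.$$

On the range $\xi_0\le|\xi|\le M_1$, use (S9) with $\mu=0$ and $K=t^4$. Now $|\theta|\le t^{-7}$ and $C_1t^2\xi^2/n\le t^{-18}$. The quantities $\eta$, $\sqrt\delta$ and $t^2y$ are all $O(e^{-t^2/5})$. With $\beta=1-2t^{-4}$, we obtain
$$|\chi_0(\xi)|\le(1+Ct^{-18})\int\exp\{-\beta\gamma_y(u)-\beta\pi^2t^2k^2/2\}\,\nu_K(dy).$$
The terms with $k=0$ contribute at most $Ce^{-\xi_0^2/20}\le C/M$ to (S8). For $k\ne0$,
$$\frac1{|\xi|}\le\frac{y(1+|u|y)}{2\pi|k|}.$$
Since $0\le u^2/2-\gamma_y(u)\le u^4y^2/24$ and $\gamma_y(u)\ge u^2/5$,
$$\int_{-\pi/y}^{\pi/y}(1+|u|y)e^{-\beta\gamma_y(u)}\,du\le(2\pi/\beta)^{1/2}+Cy\le(1+Ct^{-4})\sqrt{2\pi}.$$
Finally,
$$\sum_{k\ne0}\frac{e^{-\beta\pi^2t^2k^2/2}}{|k|}\le2(1+Ct^{-2})\,\omega.$$
The terms with $k\ne0$ thus contribute at most $(1+Ct^{-2})(2/\pi)^{1/2}\omega\int y\,\nu_K(dy)$. The second inequality in (S9) completes the proof. ∎

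Taking $a=0$ in (S7) and applying Esseen's concentration inequality gives, for every interval $I$ of length $|I|$,
$$\mathbb P_\mu(Y\in I)\le C(|I|+1/M),\qquad \mu\in\{0,\pm\mu_0\}.\tag{S12}$$

### S3.5 Proofs of Proposition 4.3 and Theorem 4.1(a)

*The error from linearization.* For $|\mu|\le\mu_0$, we have $|\mu|b^2\le1/10$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb Ee^{\mu\Delta}\le e^{\mu^2\delta}\le2$. Averaging over the signs and using $\cosh x\le e^{x^2/2}$, we get
$$\mathbb Ee^{tY+\mu\Delta}\le e^{-t^2/2}\,\mathbb Ee^{\mu\Delta}\le2e^{-t^2/2},\qquad \Lambda(0)\le e^{-t^2/2}.\tag{S13}$$
Since $\mu_0=1/(10\sqrt\delta)\ge t^{5/2}/10$,
$$\mathbb P(|\Delta|\ge1)\le4e^{-\mu_0}\le C\delta\varphi(t).$$

For integers $1\le j\le2\delta^{-1/2}$, let
$$E_j=\{(j-1)\sqrt\delta\le|\Delta|<j\sqrt\delta,\ \ -tj^2\delta/2\le Y\le0\}.$$
By (S5), the event $\{W_n>t,\ Y\le0,\ |\Delta|<1\}$ is contained in $\bigcup_jE_j$. On $E_j$, for one of the values $\mu=\pm\mu_0$, (S4) gives
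$$tY+\mu\Delta\ge-\frac{t^2j^2\delta}2+\frac{j-1}{10}\ge\frac j{20}-\frac1{10}.$$
Changing measure and using (S12) and (S13), we obtain
$$\mathbb P(E_j)\le Ce^{-j/20}\varphi(t)(tj^2\delta+1/M).$$
Summing over $j$ and using (S6) gives
$$\mathbb P(W_n>t)\le\mathbb P(Y>0)+C\varphi(t)/M.\tag{S14}$$

*Fourier inversion.* We have $\mathbb P(Y>0)=\Lambda(0)\,\mathbb E_0h(Y)$, where $\mathbb E_0$ is expectation under $\mathbb P_0$. Let $U$ be an independent variable with density proportional to $\{\sin(x/4)/x\}^4$. Then $\mathbb E|U|<\infty$. Its characteristic function $f$ vanishes outside $[-1,1]$ and satisfies $|f|\le1$ and $|1-f(x)|\le C|x|$.

For fixed $u$, the difference $|h(Y+u)-h(Y)|$ is at most the variation of $h$ on the closed interval with endpoints $Y$ and $Y+u$. By Fubini's theorem and (S12), its $\mathbb P_0$-expectation is at most $C(|u|+1/M)$. Hence replacing $Y$ by $Y+U/M$ changes $\mathbb E_0h(Y)$ by $O(1/M)$. Fourier inversion for the density of $Y+U/M$ now gives
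$$\mathbb P(Y>0)=\frac1{2\pi}\int_{-M}^M\frac{\Lambda(\xi)f(\xi/M)}{t+\mathrm i\xi}\,d\xi+O\{\varphi(t)/M\}.\tag{S15}$$

On $|\xi|\le\xi_0$, insert Lemma S2. Its remainder contributes $O\{\varphi(t)t^{5/2}\delta\}$. In its leading term, replacing $f$ by one and extending the integral to the real line costs $O\{\varphi(t)(1/M+\delta)\}$. Because
$$\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{-(t^2+\xi^2)/2}}{t+\mathrm i\xi}\,d\xi=\overline\Phi(t),$$
the low frequencies contribute
$$\overline\Phi(t)(1-t^4\delta/12)+O\{\varphi(t)(t^{5/2}\delta+1/M)\}.$$

On $\xi_0\le|\xi|\le M$, we have $|\Lambda(\xi)|\le e^{-t^2/2}|\chi_0(\xi)|$ by (S13). By (S8), the high frequencies contribute at most
$$\varphi(t)\{(1+Ct^{-2})\,\omega\sqrt\delta/\pi+C/M\}$$
in absolute value. Combining these estimates with (S6), (S14) and (S15) gives
$$\mathbb P(W_n>t)\le\overline\Phi(t)\Big(1-\frac{t^4\delta}{12}\Big)+\varphi(t)\Big\{(1+Ct^{-2})\frac{\omega\sqrt\delta}\pi+Ct^{5/2}\delta+\frac C{\sqrt n}\Big\}.$$
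Dividing by $\overline\Phi(t)$ and using (S1) proves (4.1).

*Maximization.* For positive $a_1$ and $a_2$, we have $a_1\sqrt\delta-a_2\delta\le a_1^2/(4a_2)$. The first two terms on the right of (4.1) therefore sum to at most
$$(1+Ct^{-1/2})\frac{(t\omega/\pi)^2}{t^4/3}=(1+Ct^{-1/2})\kappa(t).$$
Together with the case $\delta\ge t^{-5}$ and Lemma 2.1, this proves Theorem 4.1(a). ∎

## S4 The lower bounds and the limiting size

*Proof of Theorem 4.1(d).* Choose $\lambda$ such that
$$t\sqrt\lambda\in\mathbb Z+\frac34,\qquad \Big|\sqrt\lambda-\frac{\pi t^3}{6\omega}\Big|\le\frac1t.$$
Then $2(1+t)^6\le\lambda\le t^6\omega^{-2}/2$ and $\log\lambda=O(t^2)$. Let $N$ be either Poisson with mean $\lambda$, or binomial with parameters $n\ge t^6\omega^{-2}$ and $\lambda/n$. In both cases $1/2\le v^2\le1$, so (3.1) gives $H(t\sqrt\lambda,tv)\ge(1-1/t)\omega/\pi$. The expression in braces in (3.2) is at least
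$$\frac{(1-1/t)\omega}{\pi\sqrt\lambda}-\frac{t^3}{12\lambda}-\frac{Ct^2}\lambda\ge(1-C/t)\frac{3\omega^2}{\pi^2t^3}.$$
Both assertions follow from $\varphi(t)\ge t\overline\Phi(t)$. ∎

*Proof of Theorem 4.1(c).* Let $n\ge C_2t^6$, where $C_2$ is a large absolute constant. As $\lambda$ ranges over $[n(1-4t^{-2}),\,n(1-t^{-2})]$, the quantity $t\sqrt\lambda$ covers an interval of length at least $\sqrt n/t\ge1$. Choose $\lambda$ in this range with $t\sqrt\lambda\in\mathbb Z+3/4$, and use the population $F_{\lambda/n}$.

Then $1\le tv\le2$, so (3.1) gives $H(t\sqrt\lambda,tv)\ge2e^{-2\pi^2}/(3\pi)$. After multiplication by $\sqrt\lambda$, the other two terms in the braces of (3.2) are $O(C_2^{-1/2})$ and $O\{\lambda^{-1/3}(\log\lambda)^{1/2}\}$. For $C_2$ and $t_0$ large enough, it follows that $\rho_n(t)\ge ct/\sqrt n$.

If $n<t^6\omega^{-2}$, then $t/\sqrt n>\omega/t^2\ge\kappa(t)$, and this bound gives the claim. If $n\ge t^6\omega^{-2}$, combine it with part (d). ∎

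*Proof of Corollary 4.2.* Let $t=\Phi^{-1}(1-\alpha)>t_0$. Apply Theorem 4.1(a) at $t_n$ and let $n\to\infty$. This gives
$$\limsup_nA_n(\alpha)\le\alpha\{1+(1+Ct^{-1/2})\kappa(t)\}.$$
By Theorems 3.2 and 4.1(d), both $\liminf_nA_n(\alpha)$ and $\limsup_n\mathbb P_{F^*}(W_n>t_n)$ are at least $\alpha\{1+(1-C/t)\kappa(t)\}$.

As $\alpha\to0$, (S1) gives $e^{-t^2/2}\sim\alpha(2\pi t^2)^{1/2}$ and $t^2\sim2\log(1/\alpha)$. Hence
$$\kappa(t)\sim\frac6\pi(2\pi t^2)^{\pi^2-1}\alpha^{2\pi^2}\sim\frac6\pi\Big(4\pi\log\frac1\alpha\Big)^{\pi^2-1}\alpha^{2\pi^2}.\qquad∎$$
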